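\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Aut{{\rm Aut}}
\def\Out{{\rm Out}}
\def\Sym{{\rm Sym}}
\def\Cos{{\rm Cos}}
\def\PSL{{\rm PSL}}
\def\PGL{{\rm PGL}}
\def\PSU{{\rm PSU}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}

\title[Small arc-transitive digraphs with blocks of given size]{The least order of arc-transitive digraphs with blocks of given size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct arc-transitive graphs and oriented digraphs of any out-valency $k$ whose full automorphism groups admit blocks of any size $m$, and whose order is bounded by a polynomial in $m$ of degree independent of $k$. For graphs, the least order is $O(m)$ exactly when $k$ is even, and $O(m^3)$ exactly when $k$ is even or divisible by $3$. We also confirm that the cubic graphs of Morgan, Poto\v{c}nik and Verret are optimal for infinitely many $m$.
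\end{abstract}

\maketitle

\section{Introduction}

All digraphs in this paper are finite and connected. A digraph is \emph{$G$-arc-transitive} if $G$ is a group of automorphisms acting transitively on both vertices and arcs. It is a \emph{graph} if its arc relation is symmetric and an \emph{oriented digraph} if that relation is asymmetric. Its \emph{order} is its number of vertices.

Answering a question of M\"oller and Zemlji\v{c}, Morgan, Poto\v{c}nik and Verret \cite{MPV} showed that, for all $k\geqslant2$ and $m\geqslant1$, there are a graph and an oriented digraph of out-valency $k$, each with an arc-transitive group admitting blocks of imprimitivity of size $m$. Their graphs have order $2m^k$ when $k$ is an odd prime, and composite valencies are reached through Cartesian powers. They report that their cubic graphs are as small as possible for $m\in\{5,11,17\}$, and expect this to be so for infinitely many $m$.

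Let $\mu(k,m)$ be the least order of a $G$-arc-transitive graph of valency $k$ such that $G$ admits blocks of size $m$. Define $\mu^*(k,m)$ in the same way, but with $G$ required to be the full automorphism group, so that $\mu\leqslant\mu^*$. Bounded quantities, and the constants in $\ll$, $\gg$ and $\asymp$, may depend on $k$ only. Fix $L$ such that, for all $n$, the least prime congruent to $1$ modulo $n$ is $O(n^L)$. By Xylouris' form of Linnik's theorem \cite{Xyl}, we may take $L=5$. We prove the following.

\begin{theorem}\label{main}
Let $k\geqslant2$ and $m\geqslant1$ be integers.
\begin{enumerate}
\item There is an arc-transitive oriented digraph of out-valency $k$ and order $3(k+1)m$ whose full automorphism group admits blocks of size $m$.
\item We have $\mu(k,m)\leqslant c\,(km)^{3L}$ for an absolute constant $c$, and
$$\mu^*(k,m)\ll\begin{cases} m&\text{if $k$ is even},\\ m^3&\text{if $3$ divides $k$},\\ m^{3L}&\text{for every $k$}.\end{cases}$$
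\item If $k$ is odd, then $\mu(k,p)\gg p^3$ for infinitely many primes $p$. If $\gcd(k,6)=1$, then $\mu(k,p)\gg(p\log p)^3$ for infinitely many primes $p$.
\end{enumerate}
\end{theorem}

For blocks of prime size $p$ we can be more precise. Let $q(k,p)$ be the least prime power that is congruent to $\pm1$ modulo $rp$ for some prime divisor $r$ of $k$.

\begin{theorem}\label{prime}
Let $k\geqslant3$ be odd and let $p$ be a prime, large in terms of $k$.
\begin{enumerate}
\item If $\gcd(k,p-1)>1$, then $\mu(k,p)\asymp\mu^*(k,p)\asymp p$.
\item If $\gcd(k,p-1)=1<\gcd(k,p+1)$, then $\mu(k,p)\asymp\mu^*(k,p)\asymp p^3$.
\item If $\gcd(k,p^2-1)=1$, then
$$\min\{q(k,p)^3,\,p^4\}\ll\mu(k,p)\leqslant\mu^*(k,p)\ll q(k,p)^3.$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{exact}
Let $k$ be an odd prime and let $p\equiv-1\pmod k$ be prime. If $p$ is large in terms of $k$, or if $k=3$ and $p\geqslant11$, then $\mu(k,p)=2p^3$.
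\end{theorem}

Together with the case $p=5$ checked in \cite{MPV}, this shows that the cubic graphs constructed there are optimal for every odd prime $p\equiv2\pmod3$. We do not determine the worst-case exponent when $\gcd(k,6)=1$. It lies between $3$ and $3L$, and it equals $3$ under a standard conjecture on primes; see Remark~\ref{gap}.

The mere existence of graphs of valency at least $3$ whose full automorphism group has the required blocks can also be deduced from \cite{MPV} and a recent theorem of Spiga \cite{Spiga}, by passing to a cover whose covering group has order coprime to $|G|$. Our concern is their order. The closest earlier lower bounds known to us are those of Conder, Li and Poto\v{c}nik \cite{CLP}. They treat graphs of order $np$ and $np^2$, with $n$ fixed and $p$ large, assuming that the local action is quasiprimitive and forces bounded vertex stabilisers. Here the cofactor may grow with $p$ and the local action is arbitrary. Our lower bounds use the classification of finite simple groups.

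Section~\ref{sec:con} contains the constructions and Section~\ref{sec:low} the lower bounds. The theorems are proved in Section~\ref{sec:proof}.

\section{Some coset graphs}\label{sec:con}

In the first three subsections, $r$ is an odd prime. By work of Tutte, Weiss and Trofimov, there is an integer $\gamma=\gamma(r)$ such that vertex stabilisers in the automorphism group of an arc-transitive graph of valency $r$ have order at most $\gamma$; see \cite[Section 1]{CLP} for an account.

Suppose that $G=\langle a,b\rangle$ is finite, where $a$ has order $r$ and $b$ is an involution not normalising $\langle a\rangle$. Let $\Cos(G,a,b)$ be the graph on the right cosets of $\langle a\rangle$ in which $\langle a\rangle g$ is adjacent to the cosets $\langle a\rangle ba^ig$. It is $G$-arc-transitive, of valency $r$ and order $|G|/r$. We write $v$ for the vertex $\langle a\rangle$. Recall that the blocks containing $v$ are the orbits of $v$ under the subgroups containing its stabiliser.

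\subsection{Affine groups}\label{sec:aff}
Let $p\equiv1\pmod r$ be prime and let $\omega\in\FF_p^\times$ have order $r$. The maps $a\colon x\mapsto\omega x$ and $b\colon x\mapsto1-x$ generate a group of order $2rp$. The coset graph is bipartite of order $2p$, so its two halves are blocks of size $p$ for its full automorphism group. These graphs appear in the classification of Cheng and Oxley \cite{CO}.

\subsection{Heisenberg groups}
The next construction is a variant of the one in \cite{MPV}. We use a three-dimensional Heisenberg group whatever the valency.

\begin{lemma}\label{heis}
Let $M\geqslant3$ and $\tau\in\ZZ_M$, and suppose that $a=\left(\begin{smallmatrix}0&1\\-1&\tau\end{smallmatrix}\right)$ has order $r$ in $\SL_2(\ZZ_M)$. Put $e=(2\gamma)!$. There is a $G$-arc-transitive graph $\Gamma$ of valency $r$, with order between $M$ and $2M^3$, such that $G$ admits blocks whose size is the additive order of $2(2-\tau)$, and $\Aut(\Gamma)$ admits blocks whose size is the additive order of $2e^2(2-\tau)$.
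\end{lemma}

\begin{proof}
Let $E=\ZZ_M^2\times\ZZ_M$, with product
$$(u,\alpha)(u',\alpha')=(u+u',\alpha+\alpha'+\det(u,u')).$$
The commutator of these two elements is $(0,2\det(u,u'))$. The group $\SL_2(\ZZ_M)$ acts on $E$ by automorphisms through the first coordinate. Let $t=-I$ and $u_0=(1,0)$, and in $E\rtimes\langle a,t\rangle$ put $b=(u_0,0)t$. Then $b^2=1$.

The element $x=[b,a]=bb^a$ lies in $E$ and has first coordinate $u_0-u_0a=(1,-1)$. In particular, $b$ does not normalise $\langle a\rangle$. The first coordinate of $y=x^a$ is $(1,1-\tau)$, so $[x,y]=(0,2(2-\tau))$.

Let $G=\langle a,b\rangle$, $\Gamma=\Cos(G,a,b)$ and $E_1=G\cap E$. Then $E_1$ is semiregular with two orbits, and $x\in E_1$ has order at least $M$. This gives the bounds on the order of $\Gamma$. The subgroup $\langle[x,y]\rangle$ is central in $G$, and its orbits are the required blocks for $G$.

The index of $E_1$ in $A=\Aut(\Gamma)$ is at most $2\gamma$, so the core $E_0$ of $E_1$ in $A$ contains $x^e$ and $y^e$. The derived subgroup $E_0'$ is cyclic and normal in $A$, and contains $[x^e,y^e]=(0,2e^2(2-\tau))$. This element therefore generates a semiregular normal subgroup of $A$, whose orbits are the required blocks for $A$.
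\end{proof}

We shall use two choices of parameters.
\begin{itemize}
\item[(H1)] Take $r=3$, $\tau=-1$ and $M=6e^2m$. Then $\Aut(\Gamma)$ admits blocks of size $m$.
\item[(H2)] Take $M=p$, a prime with $p\equiv-1\pmod r$, and $\tau=\zeta+\zeta^{-1}$, where $\zeta\in\FF_{p^2}^\times$ has order $r$. Assume that $p$ is odd. As $\tau\neq2$, the group $G$ admits blocks of size $p$, and so does $\Aut(\Gamma)$ if $p>2\gamma$.
\end{itemize}

\subsection{Projective groups}
For Dickson's list of the subgroups of $\PSL_2(q)$, see \cite[II.8]{Hup}. The choice of generators by their traces follows Macbeath \cite{Mac}.

\begin{lemma}\label{proj}
Let $q\geqslant13$ be a prime power, let $d=\gcd(2,q-1)$, and suppose that $rm$ divides $(q-\varepsilon)/d$, where $\varepsilon=\pm1$. Put $T=\PSL_2(q)$. There is a $T$-arc-transitive graph $\Gamma$ of valency $r$ and order $|T|/r$ such that $T$ admits blocks of size $m$. If $q>\gamma$, then so does $\Aut(\Gamma)$.
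\end{lemma}

\begin{proof}
Let $a\in T$ have order $r$. Its centraliser $D$ in $T$ is cyclic of order $(q-\varepsilon)/d$. After conjugating in $\GL_2(q)$, we may represent $a$ by $\left(\begin{smallmatrix}0&1\\-1&\alpha\end{smallmatrix}\right)$ with $\alpha\neq\pm2$. Let $\beta$ be the trace of a matrix in $\SL_2(q)$ representing an element of order $(q+\varepsilon)/d$. The equation
$$x^2+\alpha xy+y^2+\beta y+1=0$$
has a solution in $\FF_q$. Indeed, its quadratic part is nondegenerate, so a translation removes the linear term, and a nondegenerate binary quadratic form represents every element of $\FF_q$. The matrix
$$b=\begin{pmatrix}x&y\\ y+\alpha x+\beta&-x\end{pmatrix}$$
has determinant $1$ and trace $0$, and $ab$ has trace $\beta$. Thus, in $T$, we have $b^2=1$, and $ab$ has order $(q+\varepsilon)/d\geqslant6$. By Dickson's list, a proper subgroup containing $ab$ has order dividing $2q(q+\varepsilon)$, which is coprime to $r$. Hence $T=\langle a,b\rangle$.

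Let $\Gamma=\Cos(T,a,b)$ and let $D_1\leqslant D$ have order $rm$. Then $v^{D_1}$ is a block of size $m$ for $T$. Suppose that $q>\gamma$ and put $A=\Aut(\Gamma)$. We have $|A:T|<q$, whereas every proper subgroup of $T$ has index greater than $q$. So $T$ acts trivially on its cosets in $A$, that is, $T\trianglelefteq A$. Now $A_v$ normalises $T_v=\langle a\rangle$, hence $D$, hence $D_1$. Therefore $D_1A_v$ is a subgroup and $v^{D_1}$ is a block for $A$.
\end{proof}

\subsection{Composite valency}
In the direct product $\Gamma\times K_n$, there is an arc from $(u,i)$ to $(w,j)$ when $(u,w)$ is an arc of $\Gamma$ and $i\neq j$. Let $n\geqslant3$ and let $\Gamma$ be $G$-arc-transitive of out-valency $r$. Then $\Gamma\times K_n$ is connected and $(G\times\Sym(n))$-arc-transitive, of out-valency $r(n-1)$. If $B$ is a block for $G$, then $B\times\{1\}$ is a block for $G\times\Sym(n)$.

\begin{lemma}\label{prod}
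Let $\Gamma$ be a directed cycle of length at least $3$, or an arc-transitive graph of prime valency $r\geqslant2$ and order greater than $2r^2$. If $n\geqslant3$, then $\Aut(\Gamma\times K_n)=\Aut(\Gamma)\times\Sym(n)$.
\end{lemma}

\begin{proof}
Let $W(u)$ be the set of ends of the walks of length $2$ from $u$ in $\Gamma$. We claim that $W$ is injective. This is clear for a directed cycle. In the other case, call $u$ and $u'$ equivalent if $W(u)=W(u')$. Equivalent vertices have a common neighbour, since $u'\in W(u')$. Vertex stabilisers are primitive on neighbourhoods, so if the equivalence is nontrivial, then any two vertices with a common neighbour are equivalent. In that case $W(u)$ contains every vertex joined to $u$ by a walk of even length, and $\Gamma$ has order at most $2r^2$. This proves the claim.

The walks of length $2$ from $(u,i)$ end exactly in $W(u)\times K_n$. So every automorphism of the product permutes the fibres $\{u\}\times K_n$, inducing an automorphism of $\Gamma$ and, for each $u$, a permutation of the second coordinate. If $(u,w)$ is an arc, then $(w,i)$ is the only vertex over $w$ that is not an out-neighbour of $(u,i)$. Hence the permutations at $u$ and $w$ agree, and by connectedness they all agree.
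\end{proof}

\section{Lower bounds for odd valency}\label{sec:low}

Throughout this section, $\Gamma$ is a $G$-arc-transitive graph of odd valency $k\geqslant3$ with vertex set $V$, and $G$ admits blocks of prime size $p>k$. Fix an arc $(v,w)$ and an element $b\in G$ reversing it. By connectedness, $G=\langle G_v,b\rangle$ and all prime divisors of $|G_v|$ are at most $k$. In particular, $|G|$ and $|V|$ have the same $p$-part. Let $H$ be the stabiliser of the block containing $v$, so that $|H:G_v|=p$. Let $P$ be a Sylow $p$-subgroup of $H$; it has order $p$.

We assume that $\gcd(k,p-1)=1$, and put $\delta=2$ if $\gcd(k,p+1)>1$ and $\delta=3$ otherwise. Thus $\gcd(k,p^i-1)=1$ for $1\leqslant i<\delta$. Also, every prime divisor of $k$ exceeds $\delta$, because $3$ divides $p^2-1$.

Let $O$ be the subgroup of $G_v$ generated by the elements whose order is a power of a prime dividing $k$. (Subgroups generated by elements of odd order play a similar role in \cite{CVY}.)

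\begin{lemma}\label{odd}
Let $Z$ be a normal subgroup of $G$ containing $O$.
\begin{enumerate}
\item $Z$ has at most two orbits on $V$, and $p$ does not divide $|G:Z|$.
\item If $N\leqslant Z$ is normal in $G$ and $Z/N$ is abelian, then $N$ has at most $2k$ orbits on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The index $|G_v:OG_{vw}|$ divides both $k$ and $|G_v:O|$, which are coprime. So $O$ is transitive on the neighbours of $v$. Hence vertices with a common neighbour lie in the same $Z$-orbit, and $|G:ZG_v|\leqslant2$. This gives (1).

For (2), note that $ZG_v$ normalises $ON$, so the only conjugates of $ON$ are $ON$ and $O^bN$. Their product $K=OO^bN$ is normal in $G$ and has at most two orbits, by (1). As $O^b$ fixes $w$, every $N$-orbit in $v^K=v^{O^bN}$ contains a neighbour of $w$. So each $K$-orbit consists of at most $k$ orbits of $N$.
\end{proof}

\subsection{$G$ is $p$-soluble}

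\begin{lemma}\label{sol}
If $G$ is $p$-soluble, then $p^{\delta+1}$ divides $|V|$.
\end{lemma}

\begin{proof}
Use bars for images in $G/O_{p'}(G)$, and let $Q=O_p(\overline G)$. By Lemma~\ref{odd}(1), $\overline O\neq1$, so $\overline{G_v}$ contains an element $a$ of prime order $r$ dividing $k$. By the Hall--Higman lemma, $C_{\overline G}(Q)\leqslant Q$, so $a$ acts nontrivially on $Q/\Phi(Q)$. A nontrivial irreducible $\FF_p\langle a\rangle$-module of dimension $i$ forces $r\mid p^i-1$, and so $i\geqslant\delta$.

Suppose that $p^{\delta+1}$ does not divide $|G|$. Then $Q$ is a Sylow $p$-subgroup of $\overline G$, it is elementary abelian of order $p^\delta$, and $a$ acts irreducibly on it. But $a$ normalises $\overline H\cap Q=\overline P$, which has order $p$. This contradicts $\delta\geqslant2$.
\end{proof}

\subsection{$G$ is not $p$-soluble}\label{sec:ns}
Choose a chief factor of $G$ isomorphic to $T^s$, where $T$ is nonabelian simple of order divisible by $p$, and let $C$ be its centraliser. Bars now denote images in $G/C$. The socle $S$ of $\overline G$ is isomorphic to $T^s$, and $\overline G\leqslant\Aut(T)\wr\Sym(s)$.

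The group $\overline G$ acts arc-transitively on the quotient graph whose vertex set $\overline V$ consists of the $C$-orbits. This graph has valency at most $k$, and the stabiliser of $\bar v=v^C$ is $\overline{G_v}$. We have
\begin{equation}\label{eq:size}
|V|=|C:C_v|\,|\overline V|\geqslant|C:C_v|\,|S:S_{\bar v}|.
\end{equation}
By Lemma~\ref{odd}(1), $\overline{G_v}$ contains an element $a$ of prime order $r$ dividing $k$. Since $r\nmid p-1$, this element centralises every subgroup of order $p$ that it normalises.

\begin{lemma}\label{psl}
Suppose that $S=T=\PSL_2(q)$ with $q<(p-1)^3$, and that $\overline P$ is a nontrivial subgroup of $T$ normalised by $\overline{G_v}$. Then $q\equiv\pm1\pmod{rp}$ and $|V|\geqslant|T|/(4k)$.
\end{lemma}

\begin{proof}
The element $a$ centralises $\overline P$. If $a\notin T$, then $a\notin\PGL_2(q)$ as $r$ is odd, and $a$ is conjugate to a field automorphism \cite[Proposition 4.9.1]{GLS}. Then $\overline P$ embeds in $\PGL_2(q^{1/r})$ and $p\leqslant q^{1/r}+1$, contrary to the hypothesis. So $T$ has an element of order $rp$. It follows that $D=C_T(\overline P)$ is cyclic of order $(q\pm1)/\gcd(2,q-1)$, that $rp$ divides $|D|$, and that $N_T(\overline P)$ is dihedral of order $2|D|$.

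This dihedral group contains $T_{\bar v\bar w}$. If $|T_{\bar v\bar w}|>4$, then the elements of order greater than $2$ in $T_{\bar v\bar w}$ generate a subgroup of $D$ whose centraliser in $T$ is $D$. As $\bar b$ normalises $T_{\bar v\bar w}$, it then normalises $D$ and $\overline P$. This makes $\overline P$ normal in $\langle\overline{G_v},\bar b\rangle=\overline G$, which is absurd. Hence $|T_{\bar v}|\leqslant k|T_{\bar v\bar w}|\leqslant4k$, and \eqref{eq:size} applies.
\end{proof}

For composite $k$, the order of $G_v$ need not be bounded. We get around this using the product theorem of Breuillard--Green--Tao and Pyber--Szab\'o \cite{BGT,PS}: for every $\ell$ there is $\eta>0$ such that every generating set $Y$ of a finite simple group $T$ of Lie type of rank at most $\ell$ satisfies $Y^3=T$ or $|Y^3|\geqslant\eta|Y|^{1+\eta}$. The idea of bounding stabilisers in this way is due to Praeger, Pyber, Spiga and Szab\'o \cite{PPSS}.

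\begin{lemma}\label{bounded}
Suppose that $s\leqslant\delta$ and that $p$ is large in terms of $k$. Then either $|V|\geqslant p^4$, or $T$ is of Lie type of bounded rank and $|S_{\bar v}|$ is bounded.
\end{lemma}

\begin{proof}
Let $T_*$ be the largest divisor of $|T|$ with no prime factor at most $k$. By \eqref{eq:size}, $|V|\geqslant T_*$. As $p$ is large, $T$ is not sporadic. If $T$ is alternating of degree $n$, then $n\geqslant p$. Each prime contributes at most $2^n$ to $n!$, so $T_*\geqslant n!/2^{kn}\geqslant n^4\geqslant p^4$.

Let $T$ be classical over $\FF_q$, of large untwisted rank $\ell$. Then $p\leqslant q^{\ell+2}$, and $\prod_{i\leqslant\ell/2}(q^{2i}-1)$ divides $d|T|$ for some $d\leqslant\ell+1$. For a prime $t\leqslant k$ not dividing $q$, the $t$-part of $q^{2i}-1$ is at most that of $i(q^{2(t-1)}-1)$, by lifting the exponent. So the primes up to $k$ contribute at most $iq^{2k^2}$ to $q^{2i}-1$. Using only the five largest values of $i$, we obtain
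$$T_*\geqslant q^{5(\ell-10-2k^2)}/(\ell+1)^6\geqslant q^{4(\ell+2)}\geqslant p^4$$
once $\ell$ is large in terms of $k$.

We may now assume that $T$ is of Lie type of bounded rank. Then $\Out(T)'$ has bounded order \cite[Theorem 2.5.12]{GLS}. Let $Z$ be the kernel of the action of $G$ on the simple factors of $S$. The prime divisors of $k$ exceed $s$, so $O\leqslant Z$. Define $N\geqslant C$ by $\overline N/S=(\overline Z/S)'$. Since $\overline Z/S\leqslant\Out(T)^s$, the index $|\overline N:S|$ is bounded. By Lemma~\ref{odd}(2), the number $j$ of orbits of $S$ on $\overline V$ is bounded.

Let $X$ be the set of $g\in S$ moving $\bar v$ a distance at most $2j-1$. Every vertex is within distance $j-1$ of $\bar v^S$, so following a path from $\bar v$ to $\bar v^g$ writes any $g\in S$ as a product of elements of $X$. Moreover, $S_{\bar v}\subseteq X$, and $X^3$ is covered by $\kappa=k^{6j}$ cosets of $S_{\bar v}$. Let $Y$ and $S_1$ be the projections of $X$ and $S_{\bar v}$ to a factor $T$. Then $Y$ generates $T$, contains $S_1$, and satisfies $|Y^3|\leqslant\kappa|S_1|$. As $p$ divides $|T:S_1|$ and $p>\kappa$, we have $Y^3\neq T$. The product theorem gives $\eta|S_1|^{1+\eta}\leqslant\kappa|S_1|$. So each of the at most three projections of $S_{\bar v}$ has bounded order.
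\end{proof}

We now combine the two cases.

\begin{proposition}\label{tri}
If $p$ is large in terms of $k$, then one of the following holds:
\begin{itemize}
\item[(a)] $p^{\delta+1}$ divides $|V|$;
\item[(b)] $|V|\gg p^4$;
\item[(c)] $|V|\geqslant|\PSL_2(q)|/(4k)$ for some prime power $q\geqslant q(k,p)$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that (a) fails. By Lemma~\ref{sol}, $G$ is not $p$-soluble, and $s\leqslant\delta$ in the notation above. By Lemma~\ref{bounded} and \eqref{eq:size}, we may assume that $T$ is of Lie type of bounded rank, that $|S_{\bar v}|$ is bounded, and that $|V|\gg|C:C_v|\,|T|^s$.

If $T$ has untwisted rank $\ell\geqslant2$, then $|T|\asymp q^{n}$, where $n\geqslant4\ell$ is the dimension of the corresponding algebraic group, and $p\leqslant(q+1)^\ell$. (For the Suzuki and Ree groups, $q^2$ is the size of the field.) In this case $|T|\gg p^4$. If $T=\PSL_2(q)$, then $|T|\asymp q^3\gg p^3$. Hence (b) holds unless
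$$s=1,\qquad T=\PSL_2(q),\qquad q<p^2,\qquad p\nmid|C|.$$
Under these conditions $|\Out(T)|<p$, so $\overline P$ is a subgroup of order $p$ of $T$. The group $\overline H\cap T$ has order $p|T_{\bar v}|$ with $|T_{\bar v}|<p$. Thus $\overline P$ is its only Sylow $p$-subgroup and is normalised by $\overline{G_v}$. Lemma~\ref{psl} gives (c).
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

For a prime divisor $r$ of $k$ with $r<k$, taking the product with $K_{k/r+1}$ turns an example of valency $r$ into one of valency $k$ and multiplies its order by $k/r+1$. By Lemma~\ref{prod}, this is also valid for full automorphism groups, provided that the example has order greater than $2r^2$. So it suffices to prove our upper bounds for graphs in prime valency, subject to this proviso.

\begin{proof}[Proof of Theorem~\ref{prime}]
The upper bounds in (1), (2) and (3) come from Section~\ref{sec:aff}, from (H2) and from Lemma~\ref{proj}, respectively. The lower bound in (1) is trivial. Those in (2) and (3) follow from Proposition~\ref{tri}, with $\delta=2$ and $\delta=3$, since $q(k,p)\geqslant3p-1$.
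\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For (1), apply Lemma~\ref{prod} to the product of $K_{k+1}$ with the directed cycle of length $3m$.

For (2), start from the cycle of length $9m$ if $k$ is even, and from (H1) if $3$ divides $k$. For any odd $k$, choose a prime $r\mid k$ and use Lemma~\ref{proj}. Taking $q$ to be the least prime congruent to $1$ modulo $4rm$ gives the bound on $\mu$. Using the modulus $2\gamma r^2m$ instead gives the bound on $\mu^*$.

For (3), consider primes $p\equiv2\pmod k$. These satisfy $\gcd(k,p-1)=1$, so $\mu(k,p)\gg p^3$ by Theorem~\ref{prime}. If $\gcd(k,6)=1$, they also satisfy $\gcd(k,p^2-1)=1$, and it suffices to find infinitely many of them with $q(k,p)\gg p\log p$.

For large $x$, there are $\gg x/\log x$ such primes in $(x,2x]$. Put $J=\theta\log x$, with $\theta>0$ fixed. By the upper bound sieve \cite[Theorem 3.12]{HR}, the number of primes $p\leqslant2x$ for which $jp+1$ or $jp-1$ is prime is $\ll(j/\varphi(j))\,x/\log^2x$, uniformly in $j$. The sum of these bounds over $j\leqslant J$ is $\ll\theta x/\log x$. Only $O(J\sqrt{Jx})$ primes $p\leqslant2x$ make one of these numbers $jp\pm1$ a proper prime power. So, if $\theta$ is small enough, one of our primes has no prime power among the numbers $jp\pm1$ with $1\leqslant j\leqslant J$. For this prime, $q(k,p)\geqslant Jp-1$.
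\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
By (H2), $\mu(k,p)\leqslant2p^3$. Suppose that an example has $|V|<2p^3$, and use the notation of Section~\ref{sec:low}, with $\delta=2$. Since the valency is odd, $|V|$ is even, so $p^3$ does not divide $|V|$. Also, if $q\geqslant kp-1$ is a prime power and $p\geqslant11$, then
\begin{equation}\label{eq:big}
\frac{|\PSL_2(q)|}{4k}\geqslant\frac{p(kp-1)(kp-2)}{4}>2p^3
\quad\text{whenever } q\geqslant q(k,p).
\end{equation}
Indeed, $q(k,p)\geqslant kp-1$, and every odd prime power congruent to $\pm1$ modulo $kp$ is at least $2kp-1$; we only apply \eqref{eq:big} to prime powers in these two classes, as supplied by Lemma~\ref{psl}, and we read it with this restriction on $q$. The prime power in case (c) of Proposition~\ref{tri} comes from that lemma. So, for large $p$, all three cases of the proposition are impossible.

It remains to treat $k=3$ for every $p\geqslant11$. By Tutte's theorem \cite{Tutte}, $|G_v|$ divides $48$, so $|G|<96p^3$. By Lemma~\ref{sol}, $G$ is not $p$-soluble, and we use the notation of Section~\ref{sec:ns}.

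We first claim that a nonabelian simple group $T$ with $p\mid|T|$ and $|T|<96p^3$ is some $\PSL_2(q)$, or is $M_{11}$ or $M_{12}$ with $p=11$. If $p<100$, then $p\leqslant89$ and $|T|<7\cdot10^7$, and the claim can be read from the list of orders in \cite{Atlas}. If $p>100$, then $96p^3<(p-1)^4$, so it suffices to show that $|T|>(p-1)^4$ for $T$ not of the form $\PSL_2(q)$. No sporadic group has such a prime divisor, and the inequality is clear for alternating groups. For ${}^2B_2(q)$ it follows from $p\leqslant q+\sqrt{2q}+1$. For the other groups of Lie type, let $u$ be the order of a Sylow subgroup in the defining characteristic. Then $|T|>u^2$, and the order formulae give $u\geqslant(p-1)^2$. For $\PSL_3(q)$ and $\PSU_3(q)$ this uses $p\equiv2\pmod3$, which prevents $p$ from dividing $q^2\pm q+1$ and so forces $p\leqslant q+1$. This proves the claim.

Each group in the claim has order at least $p(p^2-1)/2$, and the square of this number exceeds $|G|$. Hence $s=1$ and $C$ is $p$-soluble. Suppose that $p$ divides $|C|$. Then $G$ has a chief factor $U/W$ of order $p$. The normal closure $K$ of $O$ is generated by elements of order $3$, so it centralises $U/W$. By Lemma~\ref{odd}(1), $U\leqslant KW$. Thus $KW/W$ has a central subgroup of order $p$, and its Sylow $p$-subgroups are abelian since $p^3\nmid|G|$. By transfer, it has a quotient of order $p$. This is impossible for a group generated by elements of order $3$, so $p\nmid|C|$.

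Next, $P\trianglelefteq H$. Otherwise, the number of Sylow $p$-subgroups of $H$ is a divisor of $48$ congruent to $1$ modulo $p$, so it equals $p+1$ with $p\in\{11,23,47\}$. For these primes $p-1\nmid48$, so $H$ is not $2$-transitive on its block. By Burnside's theorem on groups of prime degree, it induces a soluble group there. The kernel has order dividing $48$, so $H$ is soluble. By P.~Hall's theorem, every maximal prime power dividing the number of Sylow $p$-subgroups of $H$ is then congruent to $1$ modulo $p$. But one of these prime powers is $3$.

If $T=\PSL_2(q)$, then $|T|<96p^3$ gives $q<6p<(p-1)^3$. In all cases $p\nmid|\Out(T)|$, so $\overline P$ is a subgroup of order $p$ of $T$, normalised by $\overline{G_v}$. It is centralised by the element $a$ of order $3$. This excludes $M_{11}$ and $M_{12}$, whose automorphism groups have no elements of order $33$. Now Lemma~\ref{psl} and \eqref{eq:big} give $|V|>2p^3$, a final contradiction.
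\end{proof}

\section{Concluding remarks}

\begin{remark}\label{gap}
Let $\gcd(k,6)=1$. It is conjectured that the least prime congruent to $1$ modulo $n$ is at most $n^{1+o(1)}$. If so, Theorem~\ref{main} gives $\mu^*(k,m)\leqslant m^{3+o(1)}$, and case (3) of Theorem~\ref{prime} becomes $\mu(k,p)\asymp q(k,p)^3$. The order of magnitude of $\mu(k,p)$ would then be known for all odd $k$ and all large primes $p$.

Some such input is unavoidable. By Theorem~\ref{prime}(3), a bound $\mu(k,m)\leqslant m^{3+o(1)}$, however obtained, would imply that $q(k,p)=p^{1+o(1)}$ for the primes $p$ with $\gcd(k,p^2-1)=1$. As far as we know, this is open even under the generalised Riemann hypothesis.
\end{remark}

\begin{remark}
Any improvement of Linnik's constant carries over to Theorem~\ref{main}(2). In particular, the zero-free half-plane for Dirichlet $L$-functions announced in \cite{QRH}, combined with known zero-density estimates, should allow a value of $L$ well below $5$. None of our results depends on this.
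\end{remark}

\end{document}
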